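\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\id{\operatorname{id}}
\newcommand\dimH{\operatorname{dim}_{\mathcal H}}
\newcommand\dimP{\operatorname{dim}_{\mathcal P}}
\newcommand\eps{\varepsilon}
\newcommand\no{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Periodic orbits of dimension greater than one]{Periodic orbits of dimension greater than one in Birkhoff billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $k\geq3$ and every $r<k$ there is a convex billiard table with $\mathcal C^r$ boundary of positive curvature whose $k$-period orbits form a set of Hausdorff dimension greater than one. Moreover, for every finite $r$, any smooth table can be approximated in $\mathcal C^r$ by tables whose periodic orbits have Hausdorff dimension at least $4/3$ and packing dimension two.
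\end{abstract}

\maketitle

\section{Introduction}
\no
This paper shows that the set of periodic orbits of a classical billiard can be larger than a curve. Interest in the size of this set comes from spectral geometry. Ivrii~\cite{Iv} proved the two-term Weyl formula under the assumption that the periodic orbits have zero measure, and conjectured that the assumption always holds. Rychlik~\cite{Ry} confirmed this for period three, and other proofs were given in \cite{Sto}, \cite{Vo}, \cite{Wo}. Glutsyuk and Kudryashov~\cite{GK} settled period four.

By a \emph{table} we mean a bounded convex plane domain whose boundary is at least $\mathcal C^2$ and has positive curvature. For non-integer $r$, the symbol $\mathcal C^r$ stands for the H\"older class, and \emph{smooth} means $\mathcal C^\infty$. The billiard map $T$ is an area-preserving map of the open annulus of oriented chords. We write $P^k$ for the set of points of minimal period $k$, and $P=\bigcup_kP^k$. Hausdorff and packing dimension are denoted by $\dimH$ and $\dimP$.

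Merenkov and Zharnitsky~\cite{MZ} sharpened Rychlik's theorem: if the boundary is $\mathcal C^3$, then $\dimH P^3\leq1$. Their argument is that an identity valid on a set of larger dimension can be differentiated in every direction, and that the identity
\begin{equation}\label{E:Woj}
\kappa L=2\sin^3\theta
\end{equation}
of Wojtkowski~\cite{Wo}, which relates the curvature, the perimeter and the angle when $DT^3=\id$, does not survive differentiation. The same dimension bound is obvious for period two, and it is attained by the disc for every period.

This suggests a strong form of Ivrii's conjecture: for a sufficiently smooth boundary, is $\dimH P\leq1$? The examples known to us are consistent with it. There are many tables with curves of periodic orbits~\cite{BZ}. Callis~\cite{Ca}, in the work closest to ours, showed that for a dense set of smooth tables some iterate of $T$ is tangent to the identity, to any prescribed finite order, at one periodic point. Open sets of periodic orbits occur in projective billiards \cite{Fi}, \cite{Go}, but there the reflection law is different.

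Our main result gives a negative answer in every finite class of smoothness.

\begin{theorem}\label{T:main}
Let $k\geq3$ be an integer, let $2\leq r<k$, and let $\eps>0$. There is a $\mathcal C^r$ table with
\[
\dimH P^k\geq\min\Big\{\frac43,\ \frac{2\sqrt k}{\sqrt k+\sqrt r}\Big\}-\eps,
\]
and there is a $\mathcal C^r$ table with
\[
\dimP P^k\geq\frac{2k}{k+r}-\eps.
\]
\end{theorem}

Thus the bound $\dimH P^k\leq1$ requires at least $k$ derivatives. Together with \cite{MZ}, this shows that $\dimH P^3\leq1$ holds for all $\mathcal C^r$ tables if and only if $r\geq3$.

When the period is left free, such tables are found near every table, including the disc, and the dimensions do not deteriorate as $r$ grows.

\begin{theorem}\label{T:dense}
Let $2\leq r<\infty$. Every smooth table is a $\mathcal C^r$-limit of $\mathcal C^r$ tables with
\[
\dimH P\geq\frac43\qquad\text{and}\qquad\dimP P=2.
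\]
\end{theorem}

The Cantor sets that we construct have zero area, so they do not contradict Ivrii's conjecture. They show that in finite smoothness it cannot be improved to a bound $\dimP P<2$. The construction does not give $\mathcal C^\infty$ tables, and we do not know whether $4/3$ is optimal.

The difficulty is that a change of the boundary acts on all rays that hit the same place, while a set of dimension greater than one projects to the boundary with large overlaps at every scale. We start from an orbit at which the return map is the identity to high order. In a disc of rays of radius $\rho$, the error can be repaired by polynomial changes of the boundary at $k$ reflection points. Different discs need different polynomials, so they have to use disjoint parts of the boundary. We therefore keep in each disc a subset whose $k$ projections are all very sparse. The directions of projection vary from disc to disc and are not under our control. We handle this with an idea from information theory, the interference alignment of \cite{CJ}, \cite{MOMK}. The number $4/3$ appears because the projections are linear only up to an error $\rho^2$.

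The plan of the paper is as follows. Section~\ref{S:Jets} explains how the boundary controls the derivatives of the return map. Section~\ref{S:Align} constructs finite sets with small projections. In Section~\ref{S:Cantor} we turn one degenerate orbit into a Cantor set of periodic orbits. Section~\ref{S:Band}, which is needed only for Theorem~\ref{T:dense}, produces degenerate orbits near any table. The last section contains the proofs of the two theorems.

\section{Derivatives of the return map}\label{S:Jets}
\no
We use the coordinates of \cite{BM}. Put $n(\varphi)=(\sin\varphi,-\cos\varphi)$. The \emph{ray} $z=(\varphi,p)$ is the line $\{q\colon q\cdot n(\varphi)=p\}$ with direction $(\cos\varphi,\sin\varphi)$. A table is given by its support function $h(\psi)=\max q\cdot n(\psi)$, subject to $h+h''>0$, and we label the boundary points by $\psi$. The boundary is $\mathcal C^r$ exactly when $h$ is, and we measure distances between tables by their support functions.

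A reflection at the point $\psi$ with angle $\theta\in(0,\pi)$ sends $(\varphi_-,p_-)$ to $(\varphi_+,p_+)$, where
\begin{equation}\label{E:Refl}
\varphi_\pm=\psi\pm\theta,\qquad p_\pm=h(\psi)\cos\theta\pm h'(\psi)\sin\theta .
\end{equation}
We regard $T$ as this map of rays. It is conjugate to the usual billiard map by a $\mathcal C^1$ diffeomorphism, so dimensions are not affected. Note that (\ref{E:Refl}) involves only $h(\psi)$ and $h'(\psi)$, and that
\begin{equation}\label{E:Gen}
p_+\,d\varphi_+-p_-\,d\varphi_-=dS,\qquad S=2h(\psi)\sin\theta.
\end{equation}
Let $\omega=dp\wedge d\varphi$, and for a function $H$ define the vector field $X_H$ by $\iota_{X_H}\omega=dH$.

Fix $k\geq3$. A \emph{marked orbit} of a smooth table is a periodic point $z_0$, of period $m$ say, together with $k$ of its reflection points $\psi_1,\dots,\psi_k$, each of which is visited exactly once during a period. Let $w=(w_1,\dots,w_k)$ be a tuple of polynomials of degree at most $k-1$. Follow a ray $z$ close to $z_0$ through $m$ reflections, using $h+w_j$ instead of $h$ at the $j$-th marked one. Denote the resulting ray by $R_w(z)$, and the point and the angle of the $j$-th marked reflection by $x_j(w,z)$ and $\theta_j(w,z)$. Put $c_j=2\sin\theta_j$. These objects are smooth in $(w,z)$ near $(0,z_0)$, and $R_w$ preserves area. They have two further properties.

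\begin{itemize}
\item[(i)] The derivative of $R_w$ in the direction $\dot w$ equals $DR_w\cdot X_H$, where $H(z)=\sum_jc_j(w,z)\,\dot w_j(x_j(w,z))$.
\item[(ii)] If $l\geq2$ and $\dot w_j(x)=O(|x-x_j(w,z)|^l)$ for all $j$, then replacing $w$ by $w+\dot w$ does not change the $(l-2)$-jets of $R_w$, $x_j$ and $c_j$ at $z$.
\end{itemize}

Property (ii) is clear from (\ref{E:Refl}). For (i), let one reflection depend on a parameter. Differentiating (\ref{E:Gen}) shows that $Y=(DT)^{-1}\dot T$ satisfies $\iota_Y\omega=d(2\dot h(\psi)\sin\theta)$. It remains to pull back to the initial ray and to add over the marked reflections.

We call $\ell_j=d_zx_j(0,z_0)$ the \emph{forms} of the marked orbit, and we always require them to be pairwise linearly independent. A pair $(w,z)$ is \emph{flat} if
\[
R_w(z')=z'+O(|z'-z|^{k-1})\quad\text{as }z'\to z.
\]
The marked orbit is \emph{flat} if $(0,z_0)$ is.

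The next lemma is a quantitative relative of \cite[Theorem~2]{Ca}. It applies to any smooth family of area-preserving maps with properties (i) and (ii). Its constants depend only on the size of the domain, on bounds for finitely many derivatives of $R$, $x_j$, $c_j$, and on lower bounds for $|c_j|$ and $|\ell_i\wedge\ell_j|$.

\begin{lemma}\label{L:Jets}
There are $C,e_0>0$ with the following property. Suppose that $|w|+|z-z_0|\leq e_0$, that $e_1\leq\dots\leq e_{k-1}\leq e_0$, and that
\[
|D^{l-1}(R_w-\id)(z)|\leq e_l,\qquad1\leq l\leq k-1.
\]
Then there is a flat pair $(\tilde w,z)$ such that $|x_j(\tilde w,z)-x_j(w,z)|\leq Ce_1$ and
\[
\tilde w_j(x)-w_j(x)=\sum_{l=1}^{k-1}a_{jl}(x-y_{jl})^l,\qquad|a_{jl}|\leq Ce_l,\quad|y_{jl}-x_j(w,z)|\leq Ce_1.
\]
\end{lemma}
\no
\emph{Proof.}
For $l\leq k-1$, the $l$-th powers of $l+1$ pairwise independent linear forms are a basis of the homogeneous polynomials of degree $l$ in two variables. We proceed in steps $l=1,\dots,k-1$. At step $l$ we add $a_{jl}(x-y_{jl})^l$ to $w_j$ for $j\leq l+1$, where $y_{jl}$ is the current value of $x_j$ at $z$. The aim is to make the $(l-1)$-jet of $R$ at $z$ equal to the identity. The earlier steps have changed $w$ by $O(e_{l-1})$, so the derivative of order $l-1$ of $R-\id$ at $z$ is still $O(e_l)$. By (ii), a step $l\geq2$ spoils neither the previous steps nor the points $x_j$.

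For $l=1$, property (i) shows that $(a_{11},a_{21})\mapsto R(z)$ is a local diffeomorphism, uniformly in $(w,z)$. So we can achieve $R(z)=z$ with coefficients $O(e_1)$. In the same way, for $l=2$ the map $(a_{12},a_{22},a_{32})\mapsto DR(z)$ is a local diffeomorphism to $SL(2,\R)$, and we achieve $DR(z)=\id$ with coefficients $O(e_2)$.

Let $l\geq3$. The lowest term of $R-\id$ at $z$ is a homogeneous vector field of degree $l-1$. It has zero divergence because $R$ preserves area, so it equals $X_G$ for a homogeneous polynomial $G$ of degree $l$. By (ii), the quantities $DR=\id$, $c_j$ and $d_zx_j$ at $z$ do not depend on the $a_{jl}$. Hence, by (i), this step adds exactly $\sum_ja_{jl}c_j(d_zx_j)^l$ to $G$. We choose the $a_{jl}$ so that the result is zero.
\qed

\medskip
Note that the steps $l\geq3$ consist in solving linear equations and need no smallness assumption.

\begin{lemma}\label{L:Move}
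Let $(w,z)$ be a flat pair close to $(0,z_0)$, and let $|z'-z|\leq\rho$ with $\rho$ small. Then there is a flat pair $(w',z')$ such that
\begin{gather}
|x_j(w',z')-x_j(w,z')|\leq C\rho^{k-1},\label{E:Shift}\\
w_j'(x)-w_j(x)=\sum_{l=0}^{k-1}a_{jl}\,(x-x_j(w,z))^l,\qquad|a_{jl}|\leq C\rho^{k-l}.\label{E:Size}
\end{gather}
\end{lemma}
\no
\emph{Proof.}
By Taylor's formula, Lemma~\ref{L:Jets} applies at $(w,z')$ with $e_l=C\rho^{k-l}$. The points $y_{jl}$ lie within $C\rho$ of $x_j(w,z)$, and re-expanding at the latter point gives (\ref{E:Size}).
\qed

\section{Sets with small projections}\label{S:Align}
\no
A grid of mesh $d$ in the unit disc has about $d^{-2}$ points, while its projection in a fixed rational direction has only about $d^{-1}$. This is the source of the examples in \cite{KM}. We need the same effect for an open set of $k$-tuples of directions.

Let $B(z,t)$ denote the closed disc with center $z$ and radius $t$, and let $0<\eps<1$. We say that a $k$-tuple of pairwise independent linear forms on $\R^2$ is \emph{$\eps$-aligned} if it has a neighborhood $\mathcal U$ and a constant $C$ with the following property. For every $(\ell_1,\dots,\ell_k)\in\mathcal U$ and every $d\in(0,1)$ there is a non-empty finite set $Z\subseteq B(0,1)$ such that
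\begin{itemize}
\item[(a)] distinct points of $Z$ are at least $d/C$ apart;
\item[(b)] $\#(Z\cap B(z,t))\leq Ct^{2-\eps}\,\#Z$ for all $z\in\R^2$ and $t\geq d$;
\item[(c)] $\#\ell_j(Z)\leq Cd^{-1-\eps}$ for all $j$.
\end{itemize}
This property is open. It is preserved by linear changes of coordinates and by multiplying the forms by non-zero constants.

The proof below uses the monomial construction of interference alignment \cite{CJ}, \cite{MOMK}. Its combination with self-similar sets appears in \cite{WSV}.

\begin{lemma}\label{L:Align}
For every $\eps\in(0,1)$, the $\eps$-aligned tuples are dense.
\end{lemma}
\no
\emph{Proof.}
Fix an integer $D>1/\eps$ and distinct primes $q_1,\dots,q_k$. It suffices to treat the forms $x+\alpha_jy$, where $\alpha_j$ is a non-zero rational multiple of $q_j^{1/D}$. Let $\Gamma=\{0,\dots,D-1\}^k$ and $g=D^k$. By \cite{Be}, the monomials $\alpha^\gamma$, $\gamma\in\Gamma$, are a basis over $\Q$ of a number field of degree $g$.

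Let $\xi=\sum n_\gamma\alpha^\gamma$, where the $n_\gamma$ are integers, not all zero, with $|n_\gamma|\leq N$. A fixed integer multiple of $\xi$ is a non-zero algebraic integer, and the conjugates of $\xi$ are $O(N)$. Taking the norm, we get $|\xi|\geq c_0N^{1-g}$ with $c_0>0$ independent of $N$.

For $\beta\in\R^k$ close to $\alpha$ put
\[
A_1=\Big\{\frac1{C_0N}\sum_{\gamma\in\Gamma}n_\gamma\beta^\gamma\colon n_\gamma\in\{0,\dots,N-1\}\Big\},
\]
where $C_0$ is independent of $N$ and so large that $A_1\subseteq[-1/4,1/4]$. Let $Q=N^g$. If $\beta=\alpha$, then $A_1$ has $Q$ points, at mutual distances at least $c/Q$, where $c\in(0,1)$ is independent of $N$. Put $\lambda=c/(4Q)$. The set $A_1+\beta_jA_1$ involves $(D+1)D^{k-1}$ monomials, with coefficients less than $2N$. Hence we can fix $N$ so large that
\[
Q\geq\lambda^{-1+\eps/2},\qquad\#(A_1+\beta_jA_1)\leq(2N)^{g(1+1/D)}\leq Q^{1+\eps}.
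\]
Now restrict $\beta$ to a neighborhood of $\alpha$ in which the $Q$ points of $A_1$ remain $2\lambda$ apart.

Given $d$, choose $M\geq0$ with $\lambda^{M+1}<d\leq\lambda^M$, and put
\[
A=A_1+\lambda A_1+\dots+\lambda^{M-1}A_1,\qquad Z=A\times A,
\]
with $A=\{0\}$ if $M=0$. Two sums that first differ in the term $\lambda^iA_1$ are at least $\lambda^{i+1}$ apart. This gives (a). It also shows that for $i\leq M$ a disc of diameter less than $\lambda^i$ contains at most the proportion $Q^{-2i}\leq\lambda^{i(2-\eps)}$ of $Z$, which gives (b). Finally, the image of $Z$ under $x+\beta_jy$ is $\sum_{i<M}\lambda^i(A_1+\beta_jA_1)$. It has at most $Q^{M(1+\eps)}\leq d^{-1-\eps}$ points.
\qed

\section{Cantor sets of periodic orbits}\label{S:Cantor}
\no
In this section $h$ is a smooth table with a flat marked orbit of period $m$, and $2\leq r<k$. For $b>1$ and a small $\rho_0$ we put
\[
\rho_{n+1}=\rho_n^b,\qquad\delta_n=\rho_{n+1}/\rho_n.
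\]
The constants below do not depend on $n$ or $\rho_0$.

We build a tree whose nodes are flat pairs $B=(w_B,z_B)$. The root, of level $0$, is $(0,z_0)$. For a node $B$ of level $n$ we choose a non-empty finite set of points in $B(z_B,\rho_n/2)$. Lemma~\ref{L:Move}, with $\rho=\rho_n$, completes them to flat pairs, which are the children of $B$. By (\ref{E:Size}), the polynomials change by $O(\rho_n)$, so all nodes stay $O(\rho_0)$-close to the root. We call $B(z_B,\rho_n)$ the disc of $B$. It contains the discs of the children.

Along an infinite branch $\beta$ the nodes converge to a pair $(w_\beta,z_\beta)$ with $R_{w_\beta}(z_\beta)=z_\beta$. Let $E$ be the compact set of all points $z_\beta$. Put
\[
\xi_j(B)=x_j(w_B,z_B),\qquad K_j(B)=\{x_j(w_\beta,z_\beta)\colon\beta\text{ passes through }B\}.
\]
Passing from a node of level $n$ to a child changes $\xi_j$ by $O(\rho_n)$. So there is a constant $\Lambda\geq1$ such that, for every node $B$ of level $n$,
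\begin{equation}\label{E:Lambda}
K_j(B)\subseteq[\xi_j(B)-\Lambda\rho_n,\ \xi_j(B)+\Lambda\rho_n].
\end{equation}
We also take $\Lambda$ larger than the norms of the forms $d_zx_j(w_B,z_B)$, and we put $G=6\Lambda+3$.

At this point every branch has its own mirrors $h+w_{\beta,j}$. The next lemma combines them into one table.

\begin{lemma}\label{L:Glue}
Let $0<\eta_n\leq\rho_n$. Suppose that for every $j$ and every $n\geq1$ the sets $K_j(B)$, where $B$ has level $n$, are at mutual distances at least $\eta_n$. Suppose also that $\Sigma=\sum_{n\geq1}\rho_{n-1}^k\eta_n^{-r}$ is sufficiently small. Then there is a function $f$, supported within $C\rho_0$ of the marked points, such that $\|f\|_{\mathcal C^r}\leq C\Sigma$ and $E\subseteq P^m$ for the table $h+f$.
\end{lemma}
\no
\emph{Proof.}
Let $B$ have level $n\geq1$, and let $\Delta_B$ be $w_B$ minus the tuple of its parent. Choose a smooth function $\chi_{j,B}$ that equals $1$ near $K_j(B)$, is supported in the $\eta_n/3$-neighborhood of $K_j(B)$, and satisfies $|\chi_{j,B}^{(i)}|\leq C\eta_n^{-i}$ for $i\leq k$. A mollified indicator function will do. Put
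\[
f_n=\sum_{j=1}^k\ \sum_{B\text{ of level }n}\chi_{j,B}\,\Delta_{B,j},\qquad f=\sum_{n\geq1}f_n.
\]
The terms of $f_n$ have disjoint supports. By (\ref{E:Size}) and (\ref{E:Lambda}), on the support of $\chi_{j,B}$ we have $|\Delta_{B,j}^{(i)}|\leq C\rho_{n-1}^{k-i}$. Hence $|f_n^{(i)}|\leq C\rho_{n-1}^k\eta_n^{-i}$ for $0\leq i\leq k$. By interpolation, $\|f_n\|_{\mathcal C^r}\leq C\rho_{n-1}^k\eta_n^{-r}$. Thus $\|f\|_{\mathcal C^r}\leq C\Sigma$, and $h+f$ is a table since $r\geq2$.

Let $\beta=(B_0,B_1,\dots)$ be a branch. Near the point $x_j(w_\beta,z_\beta)$ we have $f_n=\Delta_{B_n,j}$. So at this point $f$ has the same value and the same derivative as $w_{\beta,j}$. By (\ref{E:Refl}), the marked reflections that define $R_{w_\beta}(z_\beta)$ are reflections in the table $h+f$. The same holds for the other reflections, which take place outside the support of $f$. Therefore $T^mz_\beta=z_\beta$. The period is exactly $m$, because only one of the $m$ reflections is near $\psi_1$.
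\qed

\begin{proposition}\label{P:Haus}
Suppose that the forms of the marked orbit are $\eps$-aligned. Let $1<b<2$, $b^2r<k$, and
\[
0<s<\frac{2-\eps}{1+\eps+1/b}.
\]
Then there are arbitrarily $\mathcal C^r$-small functions $f$, supported arbitrarily close to the marked points, such that the table $h+f$ has a set $E\subseteq P^m$, arbitrarily close to $z_0$, with $\dimH E\geq s$.
\end{proposition}
\no
\emph{Proof.}
Choose $\tau$ with $\tau(1+\eps+1/b)<1$ and $s<\tau(2-\eps)$, and put $d_n=\delta_n^\tau$. Then $d_{n+1}=d_n^b$, and $\delta_n$ is much smaller than $d_n$. We construct the tree so that, for a constant $C_1\geq1$ specified below,
\begin{equation}\label{E:Mult}
\#\{B\text{ of level }n\colon\xi_j(B)\in I\}\leq C_1d_n^{-1/b}
\end{equation}
for all $j$ and all intervals $I$ of length $6\Lambda\rho_n$. This is trivial for $n=0$.

\smallskip
\emph{Choice of the children.} Suppose that level $n$ has been constructed. For a node $B$ of this level, the tuple of forms $\ell_j^B=d_zx_j(w_B,z_B)$ lies in $\mathcal U$. Let $Z_B$ be a set satisfying (a)--(c) for these forms and $d=d_n$. The centers of the children will be among the points
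\[
z=z_B+\tfrac14\rho_n(v+\zeta),\qquad\zeta\in Z_B,
\]
where the shift $v\in B(0,1)$ depends only on $B$. To such a point we attach the numbers $y_j=\xi_j(B)+\ell_j^B(z-z_B)$. Let $Y_j(B)$ be the set of numbers $y_j$ attached to the children of $B$. By (c),
\[
\#Y_j(B)\leq Cd_n^{-1-\eps}.
\]

We treat the nodes of level $n$ one after another. When we come to $B$, we call $\zeta$ \emph{bad} if for some $j$ its number $y_j$ is within $G\rho_{n+1}$ of $Y_j(B^*)$ for an earlier node $B^*$. Only nodes with $|\xi_j(B^*)-\xi_j(B)|\leq3\Lambda\rho_n$ can cause this. By (\ref{E:Mult}), the forbidden values of $y_j$ form a set of length at most $CC_1d_n^{-1/b}d_n^{-1-\eps}\rho_{n+1}$.

Let $v$ be uniformly distributed in $B(0,1)$. For fixed $\zeta$, the number $y_j$ has a density bounded by $C/\rho_n$. So $\zeta$ is bad with probability at most
\[
CC_1\,\delta_n^{\,1-\tau(1+\eps+1/b)}\leq\tfrac12,
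\]
provided that $\rho_0$ is small. Hence for some $v$ at least half of the points of $Z_B$ are not bad. We fix such a $v$ and use these points for the children. As a result, for each $j$ the sets $Y_j(B)$ of level $n$ are at mutual distances at least $G\rho_{n+1}$.

If $B'$ is a child with attached numbers $y_j$, then Taylor's formula and (\ref{E:Shift}) give
\begin{equation}\label{E:Lin}
|\xi_j(B')-y_j|\leq C(\rho_n^2+\rho_n^{k-1})\leq\rho_{n+1}.
\end{equation}
This is where $b<2$ is used. Consider the nodes $B'$ of level $n+1$ with $\xi_j(B')$ in a given interval of length $6\Lambda\rho_{n+1}$. Their numbers $y_j$ differ by less than $G\rho_{n+1}$, so they have a common parent $B$. The corresponding points of $Z_B$ lie in a strip of width $C\delta_n\leq d_n$. By (a), there are at most $C_1/d_n=C_1d_{n+1}^{-1/b}$ of them, where $C_1$ depends only on the constant in (a). This proves (\ref{E:Mult}) at level $n+1$.

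\smallskip
\emph{The table.} By (\ref{E:Lambda}) and (\ref{E:Lin}), if $B$ has level $n$, then $K_j(B)$ lies in the $(\Lambda+1)\rho_{n+1}$-neighborhood of $Y_j(B)$. So Lemma~\ref{L:Glue} applies with $\eta_n=\rho_{n+1}$. Here $\Sigma=\sum_{n\geq0}\rho_n^{k-b^2r}$, which tends to zero with $\rho_0$.

\smallskip
\emph{The dimension.} Let $\sigma$ be the probability measure on $E$ that divides the mass of each node equally among its children. Let $B$ have level $n$. At least half of $Z_B$ is used, so (b) implies that for $t\geq\rho_{n+1}$ the children whose discs meet a given disc of radius $t$ carry at most the proportion
\begin{equation}\label{E:Prop}
C\max\{t/\rho_n,\ d_n\}^{2-\eps}
\end{equation}
of the mass of $B$. In particular, one child carries at most the proportion $Cd_n^{2-\eps}\leq\delta_n^s$. Hence a node of level $n$ has mass at most $(\rho_n/\rho_0)^s$.

By (a), distinct discs of level $n$ are more than $2\rho_n$ apart. Thus a disc of radius $t\in[\rho_{n+1},\rho_n]$ meets at most one of them. For such $t$ the quantity (\ref{E:Prop}) is at most $C(t/\rho_n)^s$, because $s<2-\eps$ and $d_n^{2-\eps}\leq\delta_n^s$. So $\sigma(B(z,t))\leq C(t/\rho_0)^s$ for all $t\leq\rho_0$. The mass distribution principle \cite[Chapter~4]{Fa} gives $\dimH E\geq s$.
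\qed

\medskip
For the packing dimension it is enough that the set be large along a sequence of scales, and no alignment is needed.

\begin{proposition}\label{P:Pack}
Let $1<b<k/r$. Then there are arbitrarily $\mathcal C^r$-small functions $f$, supported arbitrarily close to the marked points, such that the table $h+f$ has a set $E\subseteq P^m$, arbitrarily close to $z_0$, with $\dimP E\geq2b/(b+1)$.
\end{proposition}
\no
\emph{Proof.}
Put $t_n=\sqrt{\rho_n\rho_{n+1}}$. For a node $B$ of level $n$, choose a maximal set of points in $B(z_B,\rho_n/2)$ such that any two of them satisfy
\[
|z-z'|\geq t_n,\qquad|x_j(w_B,z)-x_j(w_B,z')|\geq G\rho_{n+1}\quad\text{for all }j.
\]
Each chosen point excludes a set of area at most $C\rho_n\rho_{n+1}$. Hence there are at least $c/\delta_n$ points, where $c>0$. We use them for the children.

Since $b<k/2<k-1$, the error in (\ref{E:Shift}) is at most $\rho_{n+1}$. By (\ref{E:Lambda}), the sets $K_j$ of distinct children of $B$ are at least $\rho_{n+1}$ apart. Nodes with distinct parents are separated by induction. So Lemma~\ref{L:Glue} applies with $\eta_n=\rho_n$ and $\Sigma=\sum_{n\geq0}\rho_n^{k-br}$.

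For $n\geq i$, a disc of level $i$ contains at least $c^{n-i+1}\rho_i/\rho_{n+1}$ points of $E$ at mutual distances at least $t_n/2$. We have $\rho_{n+1}=t_n^{2b/(b+1)}$ and $n=O(\log\log(1/t_n))$. Therefore every non-empty relatively open subset of $E$ has upper box dimension at least $2b/(b+1)$. By Baire's theorem, the same lower bound holds for $\dimP E$; see \cite[Chapter~3]{Fa}.
\qed

\section{Flat orbits near a given table}\label{S:Band}
\no
To find flat orbits by a small perturbation, we amplify the perturbation by long passages near a saddle. This mechanism comes from \cite{GTS}; it is used for billiards in \cite{Ca}, and we follow the version with several passages in \cite{BT}. We give the details because the perturbation has to stay within the class of billiards and the marked points have to be visited only once.

A \emph{beam} is a smooth family of reflections (\ref{E:Refl}), with $\theta=\theta(\psi)$ and $\psi$ in a closed interval or in the circle, along which $d\varphi_\pm/d\psi>0$. Write its incoming and outgoing rays as $p_\pm=u_\pm'(\varphi_\pm)$. By (\ref{E:Gen}), we can normalize $u_\pm$ so that $u_+(\varphi_+)-u_-(\varphi_-)=2h\sin\theta$. Differentiating (\ref{E:Refl}) gives
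\begin{equation}\label{E:Focus}
a_\pm\,d\varphi_\pm=(h+h'')\sin\theta\,d\psi,\qquad a_\pm=h\sin\theta\mp h'\cos\theta\pm u_\pm''(\varphi_\pm).
\end{equation}
In particular $a_\pm>0$. The next lemma is a form of the classical string construction.

\begin{lemma}\label{L:Mirror}
If $\tilde u_\pm$ are $\mathcal C^\infty$-close to $u_\pm$, then there is a function $\tilde h$, $\mathcal C^\infty$-close to $h$, that reflects the rays $p=\tilde u_-'(\varphi)$ to the rays $p=\tilde u_+'(\varphi)$. At a reflection where the $1$-jets of $u_\pm$ are unchanged, so are $\theta$, $h$ and $h'$.
\end{lemma}
\no
\emph{Proof.}
Put
\[
F(\psi,\theta)=\frac{u_+(\psi+\theta)-u_-(\psi-\theta)}{2\sin\theta}.
\]
Along the beam we have $F=h$, $F_\theta=0$ and $F_{\theta\theta}=(a_-+a_+)/(2\sin\theta)>0$. Define $\tilde F$ in the same way from $\tilde u_\pm$, and let $\tilde h(\psi)$ be the value of $\tilde F(\psi,\cdot)$ at its nearby critical point. The equations $\tilde F_\theta=0$ and $\tilde F_\psi=\tilde h'$ are then exactly (\ref{E:Refl}) with $p_\pm=\tilde u_\pm'(\varphi_\pm)$.
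\qed

\medskip
A \emph{homoclinic band} is a beam over an arc $W$ with the following two properties. Its trajectories converge, in both time directions, to one hyperbolic periodic orbit $O$ with positive eigenvalues. All their other reflection points lie outside a neighborhood of $W$.

\begin{lemma}\label{L:Band}
Tables with a homoclinic band are $\mathcal C^\infty$-dense among smooth tables.
\end{lemma}
\no
\emph{Proof.}
\emph{Step 1: an invariant curve through two saddles.} By Lazutkin's theorem \cite{La}, \cite{KP}, the table has a smooth convex caustic near the boundary with an irrational rotation number. Its tangent rays form a beam over the circle, with $\theta<\pi/2$, $u_-=u$ and $u_+=u+c_0$, where $u'$ is periodic. Apply Lemma~\ref{L:Mirror} to the pair $u$, $u+c$, with $c$ near $c_0$. We get tables for which the curve $\Gamma=\{p=u'(\varphi)\}$ is invariant. Let $g_c\colon\varphi_-\mapsto\varphi_+$ be the lifted dynamics on $\Gamma$.

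Since $\partial_cF_\theta=-\cos\theta/(2\sin^2\theta)<0$ and $F_{\theta\theta}>0$, the angle $\theta$ increases with $c$, and $\partial_cg_c>0$. The rotation number is strictly increasing at irrational values \cite[Section~11.1]{KH}. So there are $c_1>c_0$, arbitrarily close to $c_0$, and a reduced fraction $l/q$ strictly between the rotation numbers of $g_{c_0}$ and $g_{c_1}$. The equation $g_c^q(\varphi)=\varphi+2\pi l$ defines a smooth function $c=c(\varphi)\in(c_0,c_1)$. Its derivative vanishes exactly where the multiplier of the periodic point equals $1$.

We may assume that this function is not constant. Otherwise, change $u''$ slightly at one point of a periodic orbit, keeping $u$ and $u'$ at that point and keeping $u$ near the other points. The orbit persists. By (\ref{E:Focus}) its multiplier is $\prod a_-/a_+$, and this number changes.

By Sard's theorem, $c(\varphi)$ takes a regular value $c$. For the corresponding table, $g_c$ has finitely many periodic points, all hyperbolic. Choose two adjacent ones, $O$ and $O'$, with $O$ repelling and $O'$ attracting along $\Gamma$. They are saddles of $T^q$ with positive eigenvalues, and the arc of $\Gamma$ between them lies in $W^u(O)\cap W^s(O')$.

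\smallskip
\emph{Step 2: a way back.} We use standard facts of Aubry--Mather theory; see \cite[Sections~3 and~5]{Ba} and \cite{MF}. The orbits on an invariant graph are minimal, and every minimal periodic orbit with the same rotation number lies on the graph. Neighboring minimal periodic orbits are joined by minimal heteroclinic orbits in both directions. So there is a minimal orbit $\gamma'$ going from $O'$ to $O$. A minimal orbit is strictly ordered with respect to its translates. Hence the reflection points of $\gamma'$ are distinct, and they accumulate only at the reflection points of $O$ and $O'$, from which they differ. The same holds for any orbit $\gamma$ on $\Gamma$ going from $O$ to $O'$. We choose $\gamma$ to have no reflection point in common with $\gamma'$, which excludes only countably many orbits.

We may assume that $W^u(O')$ and $W^s(O)$ are transversal along $\gamma'$. Indeed, a common tangent cannot lie in $\ker d\psi$ at two consecutive reflections. At a reflection where it does not, change $h''$ slightly, keeping $h$ and $h'$. This composes $DT$ with a shear that fixes only the line $\ker d\psi$, and so destroys the tangency. The change can be supported so close to that reflection point that it affects neither $O$, $O'$, nor the orbits on $\Gamma$ close to $\gamma$.

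\smallskip
\emph{Step 3: the band.} Let $W$ be a short arc around one reflection point of $\gamma$, and consider the beam over $W$ given by $\Gamma$. The other reflections of its trajectories, and all reflections of $\gamma'$, $O$ and $O'$, stay away from $W$. By the inclination lemma, the stable manifold of the orbit of $O$ contains arcs that converge in $\mathcal C^\infty$ to the outgoing rays of the beam. The forward orbits of these arcs follow the beam to $O'$, and then follow $\gamma'$ to $O$, so they too stay away from $W$.

Use a fixed cutoff function to modify $u_+$ so that it describes one of these arcs over the middle part of $W$ and is unchanged near the ends. Apply Lemma~\ref{L:Mirror}, keeping $u_-$. The table changes only inside $W$, by an arbitrarily small amount, and it has a homoclinic band over a smaller arc.
\qed

\begin{lemma}\label{L:Flat}
Let the smooth table $h$ have a homoclinic band over $W$, and let $W_1\subseteq W$ be an open arc. Let $k\geq3$ be odd and $\eps\in(0,1)$. Then there are arbitrarily $\mathcal C^\infty$-small functions $f$, supported in $W_1$, such that $h+f$ has a flat marked orbit with $\eps$-aligned forms. Its $k$ marked points lie in $W_1$, and its other reflection points lie outside $W$.
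\end{lemma}
\no
\emph{Proof.}
\emph{Step 1: one passage.} Let $q$ be the period of $O$. By Sternberg's theorem \cite{St}, \cite{BLW}, there are smooth area-preserving coordinates near a point of $O$ in which
\[
T^q(x,y)=\big(x\,\Phi(xy),\ y/\Phi(xy)\big),\qquad\Phi(0)=\lambda\in(0,1).
\]
Fix $\psi_*\in W_1$ and write $t=\psi-\psi_*$. Iterates of $T$ transport $(x,y)$ to coordinates $(x_-,y_-)$ near the incoming ray of the band at $\psi_*$, and to coordinates $(x_+,y_+)$ near the outgoing ray. The incoming rays of the band are given by $x_-=0$, and the outgoing ones by $y_+=0$. An outgoing ray that makes $K$ turns in the coordinate neighborhood and comes back has
\begin{equation}\label{E:Pass}
x_-=x_+\,\Phi(x_+y_+)^K,\qquad y_-=y_+\,\Phi(x_+y_+)^{-K},
\end{equation}
and it does not hit $W$ on the way.

Now consider the reflection in $h+f$. At a reflection of the band, vary $\theta$ and $f'(\psi)$, keeping $\psi$ fixed and $f(\psi)=0$. By (\ref{E:Refl}), the quantity $p_\pm-u_\pm'(\varphi_\pm)$ varies by
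\begin{equation}\label{E:Var}
-a_\pm\,d\theta\pm\sin\theta\,df'.
\end{equation}
Since $a_-\neq0$, we can use $x_-$ as a variable in place of $\theta$. Then $y_-$, $x_+$, $y_+$ are smooth functions of $t$, $x_-$, $f(\psi)$, $f'(\psi)$. With $e=|x_-|+|f|+|f'|$, they have the form
\begin{equation}\label{E:Loc}
\begin{gathered}
y_-=Y(t)+O(e),\qquad x_+=X(t)+O(e),\\
y_+=\alpha(t)x_-+\beta(t)f+\gamma(t)f'+O(e^2).
\end{gathered}
\end{equation}
Here $X',Y'\neq0$, and preservation of area gives $\alpha X'=-Y'$. Also $\gamma\neq0$, by (\ref{E:Var}) and $a_-+a_+\neq0$.

Let $f_0(t)$ be a smooth function, supported in $W_1$, that solves the linear differential equation $\alpha X(0)+\beta f_0+\gamma f_0'=Y(0)$ near $t=0$. Put $\mu=1/K$ and $\nu=\lambda^K$. For a smooth compactly supported function $V$ on $\R$, let
\begin{equation}\label{E:Pert}
f=\nu\Big(f_0(t)+\mu^2\,\frac{Y'(0)}{\gamma(0)}\,V(t/\mu)\Big).
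\end{equation}
For large $K$ this function is supported in $W_1$, and it tends to zero in $\mathcal C^\infty$ as $K\to\infty$. Rescale by
\[
x_-=\nu\big(X(0)+\mu X'(0)\xi\big),\qquad y_-=Y(0)+\mu Y'(0)\eta,\qquad t=\mu\zeta.
\]
For bounded $(\xi,\eta)$, formulas (\ref{E:Loc}) give $\zeta=\eta+O(\mu)$ and
\[
x_+=X(0)+\mu X'(0)\zeta+O(\mu^2),\qquad\frac{y_+}\nu=Y(0)+\mu Y'(0)\big(V'(\zeta)-\xi\big)+O(\mu^2).
\]
Moreover, $\Phi(x_+y_+)^K=\nu(1+O(K\nu))$, and $K\nu=O(\mu^2)$. By (\ref{E:Pass}), one reflection in $W_1$ followed by one passage near $O$ is the map
\begin{equation}\label{E:Henon}
(\xi,\eta)\mapsto\big(\eta,\ V'(\eta)-\xi\big)+O(\mu).
\end{equation}
The remainders in (\ref{E:Loc}) are Taylor remainders of fixed smooth functions. So these estimates hold with all derivatives in $\xi$, $\eta$, and in any finite number of parameters on which $V$ depends smoothly.

\smallskip
\emph{Step 2: $k$ passages.} Indices are now taken modulo $k$. By Lemma~\ref{L:Align}, there is an $\eps$-aligned tuple of forms $v_j$ close to $(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k)$. Since $k$ is odd, we can multiply them by positive constants so that $\det(v_j,v_{j+1})=1$ for all $j$. Then $v_{j+1}+v_{j-1}=t_jv_j$ for some numbers $t_j$.

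Choose distinct real numbers $\eta_1,\dots,\eta_k$. As in \cite{Tu}, we let the disjoint neighborhoods of these points play the role of different maps. Choose $V_0$ with
\[
V_0'(\eta)=\eta_{j-1}+\eta_{j+1}+t_j(\eta-\eta_j)\quad\text{near }\eta_j.
\]
For $V=V_0$, the limit map in (\ref{E:Henon}) has the orbits $(\eta_{j-1}+v_{j-1}(z),\ \eta_j+v_j(z))$, for all small $z\in\R^2$. So its $k$-th iterate is the identity near $z_0=(\eta_k,\eta_1)$.

Let $V=V_0+\sum_j\chi_jw_j$, where $\chi_j$ are cutoff functions with disjoint supports, equal to $1$ near $\eta_j$. Let $R_w$ be the $k$-th iterate of (\ref{E:Henon}), and let $x_j$ be the value of $\zeta$ at the $j$-th reflection in $W_1$. The rescaling has constant Jacobian, proportional to $\nu\mu^2$. By (\ref{E:Pert}), this family satisfies (i) and (ii), with $c_j$ equal to $\sin\theta_j$ times a non-zero constant independent of $K$. As $K\to\infty$, the data $R$, $x_j$, $c_j$ converge in $\mathcal C^\infty$. In the limit $R_0=\id$, the $c_j$ are non-zero, and the forms $d_zx_j$ are the $v_j$ up to a linear change of coordinates.

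Thus Lemma~\ref{L:Jets} applies at $(0,z_0)$, with constants independent of $K$ and with $e_l\to0$. It gives flat pairs $(w,z_0)$ with $w\to0$. The corresponding functions (\ref{E:Pert}) tend to zero in $\mathcal C^\infty$. For large $K$, the $k$ reflection points in $W_1$ are distinct, and their forms are $\eps$-aligned because this property is open.
\qed

\section{Proofs of the main results}\label{S:Proofs}

\subsection{Proof of theorem \ref{T:main}}
We first show that for every $\eps'\in(0,1)$ some smooth table has a flat marked orbit of period exactly $k$ with $\eps'$-aligned forms.

Let the indices run modulo $k$. By Lemma~\ref{L:Align}, we can choose an $\eps'$-aligned tuple of forms $v_j$ as close as we like to
\[
\Big(\sin\frac{2\pi}k\Big)^{-1/2}\Big(\cos\frac{2\pi j}k,\ \sin\frac{2\pi j}k\Big).
\]
The numbers $L_j=\det(v_j,v_{j+1})$ are close to $1$, and
\begin{equation}\label{E:Rec}
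\frac{v_{j+1}}{L_j}+\frac{v_{j-1}}{L_{j-1}}=t_jv_j,
\end{equation}
where $t_j$ is close to $2\cos(2\pi/k)>-2$.

Take a convex $k$-gon, close to a regular one, whose side from vertex $j$ to vertex $j+1$ has length $L_j$. A small perturbation of a circle passes through its vertices and is tangent there to the external bisectors. For this table $h$, the polygon is a periodic orbit. We mark all its reflection points $\psi_j$, and denote the angles by $\theta_j$.

The higher derivatives of $h$ at $\psi_j$ can be prescribed freely, as long as the curvature at $\psi_j$ stays positive. Indeed, let $\tilde h$ be a smooth germ at $\psi_j$ with the same $1$-jet as $h$ and with $\tilde h+\tilde h''>0$. Put $t=\psi-\psi_j$, and take a cutoff function $\chi$ that equals $1$ near $t=0$, has small support, and has $|t\chi'|+|t^2\chi''|$ uniformly small. Such a function is obtained by cutting off in the variable $\log|t|$. Since $\tilde h-h=O(t^2)$, the function $\hat h=h+\chi(\tilde h-h)$ has $\hat h+\hat h''$ close to $(1-\chi)(h+h'')+\chi(\tilde h+\tilde h'')$. So it defines a table.

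We prescribe the curvatures
\[
\kappa_j=\frac{\sin\theta_j}2\Big(t_j+\frac1{L_j}+\frac1{L_{j-1}}\Big)>0.
\]
Consider an infinitesimal variation of the trajectory that moves its $j$-th reflection point by the arc length $\sigma_j/\sin\theta_j$. The $j$-th side turns by the angle $(\sigma_j+\sigma_{j+1})/L_j$. By the reflection law,
\[
\frac{\sigma_{j-1}+\sigma_j}{L_{j-1}}+\frac{\sigma_j+\sigma_{j+1}}{L_j}=\frac{2\kappa_j\sigma_j}{\sin\theta_j}.
\]
This is the recurrence (\ref{E:Rec}). Its solutions are therefore $\sigma_j=v_j(z)$, $z\in\R^2$, and all of them have period $k$. Hence $DT^k=\id$ on the orbit. The forms of the orbit are multiples of the $v_j$, up to a linear change of coordinates, so they are $\eps'$-aligned.

Finally, the steps $l\geq3$ in the proof of Lemma~\ref{L:Jets} give polynomials $w_j=O(|\psi-\psi_j|^3)$ that make the orbit flat without changing its forms. We insert the germs $h+w_j$ into the table as above.

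Now let $b$ be slightly less than $\min\{2,\sqrt{k/r}\}$, and let $\eps'$ be small. The bound for $s$ in Proposition~\ref{P:Haus} tends to $2b/(b+1)$ as $\eps'\to0$, so that proposition gives the first claim. Proposition~\ref{P:Pack}, with $b$ slightly less than $k/r$, gives the second.
\qed

\medskip
For $k=3$ and $2<r<3$, the theorem shows that the supremum of $\dimH P^3$ over $\mathcal C^r$ tables is at least $1+(3-r)/12$. The excess over one has the right order in $3-r$. Indeed, near a point where $DT^3\neq\id$, the set $P^3$ lies in a $\mathcal C^1$ curve. At the other points (\ref{E:Woj}) holds. There $\theta\neq\pi/2$, and $L$ extends to a $\mathcal C^1$ function whose derivative in $\theta$ vanishes on $P^3$, as in \cite{MZ}. So on this part of $P^3$ the angle is locally a H\"older function of the boundary point, with exponent $r-2$. This gives $\dimH P^3\leq1+(3-r)$.

\subsection{Proof of theorem \ref{T:dense}}
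By Lemma~\ref{L:Band}, we may assume that the given table $h$ has a homoclinic band over an arc $W$. Choose pairwise disjoint open arcs $W_i\subseteq W$, $i\geq1$, and a small number $e>0$. Choose odd integers $k_i>4r$ with $k_i\to\infty$, and numbers $\eps_i\in(0,1)$ with $\eps_i\to0$.

For each $i$, apply Lemma~\ref{L:Flat} to $h$, with the arc $W_i$ and the parameters $k_i$, $\eps_i$. If $i$ is even, apply Proposition~\ref{P:Haus} to the resulting table, with $b=b_i\to2$. If $i$ is odd, apply Proposition~\ref{P:Pack}, with $b=b_i\to\infty$. In both cases we obtain a function $f_i$, supported in $W_i$, with $\|f_i\|_{\mathcal C^r}\leq2^{-i}e$, and a set $E_i$ of periodic points of the table $h+f_i$. The orbits of these points hit $W$ only inside $W_i$. With suitable choices of $s$,
\[
\liminf_{i\to\infty}\dimH E_{2i}\geq\frac43,\qquad\lim_{i\to\infty}\dimP E_{2i+1}=2.
\]

Put $f=\sum_if_i$. Then $h+f$ is a $\mathcal C^r$ table within distance $e$ of $h$. It coincides with $h+f_i$ on $W_i$ and outside $W$. Hence its set $P$ contains every $E_i$, and the theorem follows.
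\qed

\begin{thebibliography}{99}

\bibitem{Ba} V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported 1 (1988), 1--56.

\bibitem{BLW} A. Banyaga, R. de la Llave, C. E. Wayne, \emph{Cohomology equations near hyperbolic points and geometric versions of Sternberg linearization theorem}, J. Geom. Anal. 6 (1996), 613--649.

\bibitem{BZ} Yu. Baryshnikov, V. Zharnitsky, \emph{Sub-Riemannian geometry and periodic orbits in classical billiards}, Math. Res. Lett. 13 (2006), 587--598.

\bibitem{BT} P. Berger, D. Turaev, \emph{On Herman's positive entropy conjecture}, Adv. Math. 349 (2019), 1234--1288.

\bibitem{Be} A. S. Besicovitch, \emph{On the linear independence of fractional powers of integers}, J. London Math. Soc. 15 (1940), 3--6.

\bibitem{BM} M. Bialy, A. E. Mironov, \emph{Angular billiard and algebraic Birkhoff conjecture}, Adv. Math. 313 (2017), 102--126.

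\bibitem{CJ} V. R. Cadambe, S. A. Jafar, \emph{Interference alignment and degrees of freedom of the $K$-user interference channel}, IEEE Trans. Inform. Theory 54 (2008), 3425--3441.

\bibitem{Ca} K. G. Callis, \emph{Absolutely periodic billiard orbits of arbitrarily high order}, arXiv:2209.11721.

\bibitem{Fa} K. Falconer, \emph{Fractal Geometry}, 2nd ed., Wiley, 2003.

\bibitem{Fi} C. Fierobe, \emph{Examples of projective billiards with open sets of periodic orbits}, Discrete Contin. Dyn. Syst. 44 (2024), 3287--3301.

\bibitem{GK} A. Glutsyuk, Yu. Kudryashov, \emph{No planar billiard possesses an open set of quadrilateral trajectories}, J. Mod. Dyn. 6 (2012), 287--326.

\bibitem{GTS} S. Gonchenko, D. Turaev, L. Shilnikov, \emph{Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity 20 (2007), 241--275.

\bibitem{Go} J. L. Gonz\'alez, \emph{Reflective projective billiards in the plane: odd periods, period five, and metric rigidity}, arXiv:2609.28817.

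\bibitem{Iv} V. Ya. Ivrii, \emph{The second term of the spectral asymptotics for a Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. 14 (1980), 98--106.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem{KM} R. Kaufman, P. Mattila, \emph{Hausdorff dimension and exceptional sets of linear transformations}, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975), 387--392.

\bibitem{KP} V. Kovachev, G. Popov, \emph{Invariant tori for the billiard ball map}, Trans. Amer. Math. Soc. 317 (1990), 45--81.

\bibitem{La} V. F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973), 185--214.

\bibitem{MF} J. Mather, G. Forni, \emph{Action minimizing orbits in Hamiltonian systems}, Lecture Notes in Math. 1589, Springer, 1994, 92--186.

\bibitem{MZ} S. Merenkov, V. Zharnitsky, \emph{Hausdorff dimension of three-period orbits in Birkhoff billiards}, arXiv:1112.2745.

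\bibitem{MOMK} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, A. K. Khandani, \emph{Real interference alignment: exploiting the potential of single antenna systems}, IEEE Trans. Inform. Theory 60 (2014), 4799--4810.

\bibitem{Ry} M. R. Rychlik, \emph{Periodic points of the billiard ball map in a convex domain}, J. Differential Geom. 30 (1989), 191--205.

\bibitem{St} S. Sternberg, \emph{The structure of local homeomorphisms, III}, Amer. J. Math. 81 (1959), 578--604.

\bibitem{Sto} L. Stojanov, \emph{Note on the periodic points of the billiard}, J. Differential Geom. 34 (1991), 835--837.

\bibitem{Tu} D. Turaev, \emph{Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps}, Nonlinearity 16 (2003), 123--135.

\bibitem{Vo} Ya. B. Vorobets, \emph{On the measure of the set of periodic points of a billiard}, Math. Notes 55 (1994), 455--460.

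\bibitem{Wo} M. P. Wojtkowski, \emph{Two applications of Jacobi fields to the billiard ball problem}, J. Differential Geom. 40 (1994), 155--164.

\bibitem{WSV} Y. Wu, S. Shamai, S. Verd\'u, \emph{Information dimension and the degrees of freedom of the interference channel}, IEEE Trans. Inform. Theory 61 (2015), 256--279.

\end{thebibliography}

\end{document}
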